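# A certified, fixed-cost Riemann solver for Relativistic Hydrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a training-free solver for the Riemann problem of a relativistic ideal gas, with an error bound that does not depend on the initial data. It covers every adiabatic index $1<\gamma\le 5/3$ and all densities, pressures, Lorentz factors and transverse velocities. We prove that the normal rapidity along each wave curve is concave in $p$ and convex in $\ln p$, and we give a closed-form interval of data-independent length that contains the logarithm of the contact pressure. For $\gamma=5/3$, six Newton-type steps then reduce the relative error below $10^{-18}$ in exact arithmetic. The resulting flux is the exact Godunov flux of data boosted by a comparably small rapidity. Without transverse velocities, the whole solver needs fewer arithmetic operations than one pass through a pressure network of the recent neural Riemann solver.

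## 1 Introduction

A Godunov scheme [1] obtains each numerical flux from the decay of the discontinuity between two neighbouring cells. In relativistic hydrodynamics this decay is known exactly, with or without transverse velocities [2–5], once a nonlinear equation for the contact pressure $p^*$ has been solved. A second equation arises when the interface lies in a rarefaction fan. These root searches are expensive and their cost varies from cell to cell, so most codes use reduced models such as HLLC [6] or the two-shock approximation [7].

Musolino [8] recently replaced both searches with small neural networks. For $\gamma=5/3$ and purely normal flow, the resulting solver matched the accuracy of the exact one in a shock-tube test while running about 14 times faster. However, it has no error bound, and it is trained on $10^{-2}\le\rho\le10^2$, $10^{-7}\le p\le10^{3.5}$ and $|v|\le0.99$. The same study reports root errors of order $10^{-1}$ for double rarefactions, and failed runs for some random seeds. Later Newtonian work builds consistency and symmetry into the networks [9], but these constraints do not bound the error.

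We therefore ask: *can a fixed, small number of operations give the exact solution to a guaranteed accuracy, whatever the data?*

The closest rigorous results are Newtonian. There the pressure function is concave [10], and Guermond and Popov [11] obtained cubically convergent two-sided bounds on $p^*$ for $1<\gamma\le5/3$. Iterations and initial guesses are compared in [12]. In relativity, Smoller and Temple [13] analysed the shock curves of a linear equation of state. For the ideal gas, Rezzolla, Zanotti and Pons [4,5] proved that the pressure function is monotone and used this to predict the wave pattern. Provably convergent Newton methods also exist for the separate problem of primitive recovery [14]. We know of no curvature bound for the relativistic ideal-gas wave curves, and of no data-independent iteration count for this Riemann problem.

We prove both here, including transverse velocities, which [8] leaves open. We keep the pattern classification of [4,5] and the division of tasks of [8]. Our iteration is a variant of the interval Newton method [15], with exponential tangent bounds of the kind used by Bach [16].

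Sec. 2 fixes the variables and Sec. 3 describes the Riemann problem. Sec. 4 presents the solver, and Sec. 5 establishes the estimates behind it. Sec. 6 contains the main theorem and the cost. Secs. 7 and 8 discuss limitations and conclude. Two appendices treat the shock curve and the rarefaction integral.

## 2 Relativistic hydrodynamics

With the speed of light set to one, we consider planar solutions of

$$\partial_\mu(\rho u^\mu)=0,\qquad \partial_\mu(\rho h u^\mu u^\lambda+p\,\eta^{\mu\lambda})=0,\qquad h=1+\frac{p}{\kappa\rho}.\tag{1}$$

Throughout,

$$1<\gamma\le\tfrac53,\qquad \beta=\gamma-1,\qquad \delta=2-\gamma,\qquad \kappa=\beta/\gamma\le\tfrac25 .$$

A state is admissible if $\rho>0$, $p>0$ and $|v|<1$. With $c$ the sound speed, we write

$$\theta=h-1,\quad X=\frac h\rho=\frac{\kappa h\theta}{p},\quad c^2=\frac{\beta\theta}{h},\quad \nu=\frac{1-c^2}{\gamma}=1-2\kappa+\frac\kappa h=\frac{1+\delta\theta}{\gamma h}.\tag{2}$$

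The normal rapidity $\phi$ is defined by $v^x=\tanh\phi$. A boost along $x$ adds a constant to it. If $W$ is the Lorentz factor, the vector $hWv^\perp$ is constant across shocks and rarefactions [3]. We denote its length by $A$ and set

$$H^2=h^2+A^2,\qquad g=\frac{h^2}{H^2},\qquad \zeta=\frac{pX}{H^2}=\frac{gc^2}{\gamma}.\tag{3}$$

Then $(u^t,u^x)=(H/h)\,\mathbf u$ with $\mathbf u=(\cosh\phi,\sinh\phi)$. The $(t,x)$ part of Eq. (1) therefore describes a one-dimensional fluid with velocity $\mathbf u$, rest-mass density $H/X$ and energy density $\mathcal E=H^2/X-p$.

Primes denote derivatives with respect to $y=\ln p$.

## 3 The Riemann problem

The solution consists of two nonlinear waves and a contact discontinuity, across which $p$ and $\phi$ are continuous [2,3]. Let $a\in\{\mathrm L,\mathrm R\}$ label the state ahead of a wave. The rapidity behind the wave is $\phi_{\rm L}-f_{\rm L}(y)$ or $\phi_{\rm R}+f_{\rm R}(y)$, where the wave functions $f_a$ are as follows.

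### 3.1 Rarefaction waves

On an isentrope $\theta=\theta_a(p/p_a)^\kappa$. Hence $(H^2)'=2pX$, $X'/X=-\nu$ and $\mathcal E'=p(1+\nu/\zeta)$. The effective sound speed $(dp/d\mathcal E)^{1/2}$ thus equals $\tanh\psi$, where $\sinh^2\psi=\zeta/\nu$, and the acoustic characteristics have rapidities $\phi\pm\psi$. Across the wave $\phi'=\pm\sigma$, with

$$\sigma=\frac{p}{(\mathcal E+p)\tanh\psi}=\sqrt{\zeta(\zeta+\nu)}=\frac c\gamma\sqrt{g\,(1-c^2+c^2g)} .\tag{4}$$

This is Eq. (3.20) of [5]. Thus, for $y\le y_a$,

$$f_a(y)=\Phi_a(y)-\Phi_a(y_a),\qquad \Phi_a(y)=\int_{-\infty}^y\sigma\,dy .$$

We define $\Phi_a$ by this integral for all $y$. If $A=0$, then $\Phi_a=2\beta^{-1/2}\operatorname{arsinh}\sqrt\theta$. The case $A\ne0$ is treated in Appendix B. We will also need

$$\frac{\zeta'}{\zeta}=\frac\kappa h+2\kappa(1-g)\frac\theta h,\qquad \frac{\nu'}{\nu}=-\frac{\kappa\beta\theta}{h(1+\delta\theta)} .\tag{5}$$

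### 3.2 Shockwaves

For $y>y_a$ put

$$P=\frac p{p_a},\quad s=P-1,\quad T=\frac{s}{P+1},\quad r=\frac X{X_a},\quad K=\frac{1-r}{s},\quad z=\zeta_as .$$

In the frame $\phi_a=0$, consider a right-going shock with speed $V$, unit normal $\mathbf n=(V,1)/\sqrt{1-V^2}$ and mass flux $j$. The jump conditions read $H\mathbf u-H_a\mathbf u_a=(p-p_a)\mathbf n/j$. Projecting on $\mathbf n$ and taking the norm gives $j^2=(p-p_a)/(X_a-X)$ and the Taub adiabat

$$h^2-h_a^2=(X+X_a)(p-p_a).\tag{6}$$

By Eq. (2), this is a quadratic in $h$ with one positive root, and that root exceeds $h_a$. The two components of the jump conditions give

$$\tanh f_a=\frac{z}{V(1+z)},\qquad V^2=\frac{\zeta_a}{\zeta_a+K},\qquad M:=\frac{H^2}{H_a^2}=1+(1+r)z=\frac{(1+z)^2}{\cosh^2f_a}.\tag{7}$$

Let $\bar\nu$ be the value of $\nu$ at the mean enthalpy $\bar h=(h+h_a)/2$. Eq. (2) implies $pX-p_aX_a=\frac12(1-\bar\nu)(h^2-h_a^2)$. Inserting Eq. (6) gives $(X_a-X)(p+p_a)=\bar\nu(X+X_a)(p-p_a)$, that is,

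$$r=\frac{1-\bar\nu T}{1+\bar\nu T},\qquad K=\frac{2\bar\nu}{P+1+\bar\nu s}.\tag{8}$$

The slope, derived in Appendix A, is

$$f_a'=\frac{PV\,[(1+z)U+2\zeta_ar]}{2M},\qquad U=\frac{\nu+K}{E},\qquad E=\frac{P+1+\nu s}{2}.\tag{9}$$

It tends to the value (4) as $s\to0$, so $f_a$ is continuously differentiable.

### 3.3 Exact solution of the Riemann problem

The contact pressure is the root $y^*$ of the increasing function

$$G(y)=f_{\rm L}(y)+f_{\rm R}(y)-\Delta,\qquad \Delta=\phi_{\rm L}-\phi_{\rm R}.$$

After a reflection we may assume $p_{\rm L}\ge p_{\rm R}$. The signs of $G(y_{\rm L})$ and $G(y_{\rm R})$ determine the wave pattern and an interval $I$ containing $y^*$ [4,5]. On this interval $G=B_{\rm L}+B_{\rm R}-D$, with the following entries.

| Pattern | Condition | $I$ | $B_{\rm L},B_{\rm R}$ | $D$ |
|---|---|---|---|---|
| 2S | $G(y_{\rm L})<0$ | $[y_{\rm L},\infty)$ | $f_{\rm L},f_{\rm R}$ | $\Delta$ |
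| SR | $G(y_{\rm R})\le0\le G(y_{\rm L})$ | $[y_{\rm R},y_{\rm L}]$ | $\Phi_{\rm L},f_{\rm R}$ | $\Delta+\Phi_{\rm L}(y_{\rm L})$ |
| 2R | $G(y_{\rm R})>0$ | $(-\infty,y_{\rm R}]$ | $\Phi_{\rm L},\Phi_{\rm R}$ | $\Delta+\Phi_{\rm L}(y_{\rm L})+\Phi_{\rm R}(y_{\rm R})$ |

Only pattern 2R allows $D\le0$. In that case a vacuum forms and there is no root to find.

If the interface lies in the left fan, its state has $\phi=\psi$. Its pressure solves

$$\Psi(y):=\Phi_{\rm L}(y)+\psi(y)=D_s:=\phi_{\rm L}+\Phi_{\rm L}(y_{\rm L}).\tag{10}$$

The right fan is the mirror image.

## 4 Certified Riemann solver

To each branch $B$ we attach an envelope $\hat B$ and a piecewise linear function $\lambda\le\hat B$. With $H_0=\sqrt{1+A^2}$, they are

$$\begin{aligned}
&\text{rarefaction:}&&\hat B=\frac{\operatorname{arsinh}S}{\sqrt\beta},&&S=\frac{2\sqrt{\theta(1+\theta)}}{H_0},&&\lambda=\frac1{\sqrt\beta}\ln\frac{4\max(\sqrt\theta,\theta)}{H_0},\\
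&\text{shock:}&&\hat B=\operatorname{arsinh}S,&&S=\sqrt{\zeta_ap/p_a},&&\lambda=\ln 2S .
\end{aligned}\tag{11}$$

Here $\theta=\theta_a(p/p_a)^\kappa$. We also fix

$$d_-=\frac{\ln5}{\kappa},\qquad d_+=\frac{\ln(2/\sqrt\delta)}{\kappa}.$$

To *clip* an interval to another means to move each endpoint to the nearest point of the latter. The solver has four stages.

1. **Classify** the pattern as in Sec. 3.3. In the vacuum case, go to the sampling in stage 4.

2. **Bracket.** Solve the three equations $\hat B_{\rm L}=D$, $\hat B_{\rm R}=D$ and $\lambda_{\rm L}+\lambda_{\rm R}=D$, and call the smallest solution $y_{\min}$. The first two are at worst quadratic in $\theta$. The solution of the third is the smallest root of at most four linear equations. Set $\hat y=\max(y_{\min},\inf I)$, and clip $[\hat y-d_-,\hat y+d_+]$ to $I$.

3. **Refine** $n$ times. At the midpoint $y$ of the current bracket compute $q=-G(y)/G'(y)$. The next bracket is
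$$[\,y+\ln(1+q),\;y+q\,],\tag{12}$$
clipped to the current one. If $q\le-1$, the logarithm is read as $-\infty$.

4. **Assemble.** Let $\tilde y$ be the final midpoint. Add $G(\tilde y)/2$ to $\phi_{\rm L}$ and subtract it from $\phi_{\rm R}$. Build the waves with contact pressure $e^{\tilde y}$, and sample them at $x/t=0$.

   If this ray lies in the left fan, solve $\hat\Phi_{\rm L}(\hat y)=D_s$ and clip $[\hat y-d_-,\hat y+d_+]$ to the range of the fan. Apply stage 3 to
$$G_s=\exp[\beta(\Psi-D_s)/2]-1,$$
and take the state at the final midpoint, with $\phi=\psi$. Treat the right fan by reflection. Return the physical flux of the sampled state.

## 5 Wave-curve geometry and initial bracket

### Curvature and refinement

**Proposition 1.** *For every admissible state $a$, one has $0<f_a'\le\frac12$ and, for $y\ne y_a$,*

$$0\le f_a''\le f_a' .$$

*Thus $f_a$ is convex in $\ln p$ and concave in $p$.*

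*Proof.* On the rarefaction branch,

$$\frac{2\sigma'}{\sigma}=\frac{\zeta'}{\zeta}+\frac{\zeta'+\nu'}{\zeta+\nu}.$$

Since $\nu'\le0$, Eq. (5) gives $\sigma'/\sigma\le\zeta'/\zeta\le2\kappa<1$. Since $\gamma(\zeta+\nu)=1-c^2(1-g)$ and $g$ is nondecreasing, we have $(\zeta+\nu)'\ge(1-g)\nu'$. The last fraction is therefore at least $(1-g)\nu'/\nu\ge-\kappa(1-g)\theta/h$, and Eq. (5) gives $\sigma'>0$.

The shock branch is treated in Appendix A. Finally, Eq. (13) below gives $f_a\le y/2+O(1)$ as $y\to\infty$, so convexity forces $f_a'\le\frac12$. ∎

**Lemma 2.** *Let $G$ be $C^1$ and piecewise $C^2$, with $G'>0$ and $0\le G''\le G'$. Step (12) keeps the root in the bracket, and it reduces a bracket of length $\ell$ to one of length at most*

$$\Theta(\ell)=\frac\ell2-1+e^{-\ell/2}\le\min\Big(\frac\ell2,\frac{\ell^2}8\Big).$$

*Proof.* The ratio $G'(y+t)/G'(y)$ lies between $1$ and $e^t$. Integration gives, for either sign of $t$,

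$$G(y)+G'(y)\,t\le G(y+t)\le G(y)+G'(y)(e^t-1).$$

Hence $G\ge0$ at $y+q$, and $G\le0$ at $y+\ln(1+q)$ when $q>-1$.

Put $l=\ell/2$. For $q\ge0$, the clipped length is largest at $q=l$, where it equals $l-\ln(1+l)\le l-1+e^{-l}$. For $q<0$, it is largest at $\ln(1+q)=-l$, where it equals $l-1+e^{-l}$. ∎

### The contact pressure

**Lemma 3.** *The envelopes are convex, and $B(y)\le\hat B(y)\le B(y+d_+)$. The inequalities hold for all $y$ for a rarefaction, and for $y\ge y_a$ for a shock.*

*Proof.* For a rarefaction, differentiation of Eq. (11) gives the increasing function

$$\hat B'=\frac c\gamma\Big[1+\frac{A^2}{(1+2\theta)^2}\Big]^{-1/2}.$$

With $\alpha=A^2/h^2$,

$$\frac1{1+\alpha/(1-c^2)}\le g(1-c^2+c^2g)=\frac{1+(1-c^2)\alpha}{(1+\alpha)^2}\le\frac1{1+\alpha}.$$

The upper bound and $h\le1+2\theta$ give $\sigma\le\hat B'$. For the lower bound, note that

$$h^2(1-c^2)=(1+\theta)(1+\delta\theta)\ge(1+\sqrt\delta\,\theta)^2 .$$

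The shift $y\to y-d_+$ replaces $\theta$ by $\sqrt\delta\,\theta/2$ and lowers $c$. Hence $\sigma(y)\ge\hat B'(y-d_+)$. Integrating both inequalities from $-\infty$ proves the claim.

For a shock, $\hat B'=S/(2\sqrt{1+S^2})$ is increasing. Eq. (7) gives $\sinh^2f_a=z(1-r+z)/M$, which lies between $z(1-r)$ and $z$. Since $\bar\nu\ge1/5$, Eq. (8) gives $K\ge1/(3P+2)$. Hence

$$\frac{\zeta_a(P-1)^2}{3P+2}\le\sinh^2f_a\le\zeta_aP .\tag{13}$$

The number $\Pi=e^{d_+}\ge2^{5/2}$ satisfies $(\Pi-1)^2\ge3\Pi+2$. Replacing $P$ by $\Pi P$ on the left of Eq. (13) therefore yields at least $\zeta_aP$. ∎

**Proposition 4.** *The bracket of stage 2 contains $y^*$.*

*Proof.* Put $\tau=\beta^{-1/2}\operatorname{arsinh}\frac12$. We first prove two properties of either envelope:

- (a) $\hat B(y+d_-)-\hat B(y)\ge\min(\hat B(y),\tau)$.
- (b) If $\hat B(y)\ge\tau$, then $\lambda(y+d_-)\ge\hat B(y)$.

For (a), suppose first that $\hat B(y)\le\tau$. Multiplying $S$ by $2\sqrt{1+S^2}$ doubles $\operatorname{arsinh}S$.

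- For a rarefaction $S\le\frac12$. The shift multiplies $\theta$ by 5, and hence $S$ by at least $\sqrt5\ge2\sqrt{1+S^2}$.
- For a shock, the shift multiplies $S$ by $\sqrt5\cdot5^{1/(2\beta)}\ge2e^\tau\ge2\sqrt{1+S^2}$.

So the shift at least doubles $\hat B$. By convexity the increment in (a) is nondecreasing in $y$, which covers the case $\hat B(y)>\tau$.

In (b) we have $S\ge\frac12$, so $\operatorname{arsinh}S\le\ln4S$. For a shock, (b) follows because the shift more than doubles $S$. For a rarefaction it follows from $\max(5\theta,25\theta^2)\ge4\theta(1+\theta)$, which is checked separately for $\theta\le\frac14$ and $\theta\ge\frac14$.

Now let $y^\circ$ solve $\hat B_{\rm L}+\hat B_{\rm R}=D$. The three increasing functions in stage 2 lie below this sum, so $y_{\min}\ge y^\circ$. If the smaller envelope at $y^\circ$ is at most $\tau$, then by (a) the larger one alone reaches $D$ by $y^\circ+d_-$. Otherwise, by (b), $\lambda_{\rm L}+\lambda_{\rm R}$ does. Thus

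$$y^\circ\le y_{\min}\le y^\circ+d_- .$$

Since $\hat y\ge\max(y^\circ,\inf I)$, Lemma 3 gives $B_{\rm L}+B_{\rm R}\ge D$ at $\hat y+d_+$. If $\hat y-d_->\inf I$, then $\hat y-d_-\le y^\circ$, and Lemma 3 gives $B_{\rm L}+B_{\rm R}\le D$ at $\hat y-d_-$. Otherwise the lower endpoint is $\inf I$. ∎

### The rarefaction fan

**Proposition 5.** *One has $0<\Psi'\le1$ and $0\le G_s''\le G_s'$. The bracket of stage 4 contains the root of Eq. (10).*

*Proof.* By Eq. (5),

$$(\ln\sinh\psi)'=\frac{\kappa}{2(1+\delta\theta)}+\kappa(1-g)\frac\theta h\le\frac{3\kappa}2 .$$

Using $\sigma=(\zeta+\nu)\tanh\psi$, we obtain

$$\Psi'=\frac\Lambda\gamma\tanh\psi,\qquad \Lambda=1+\frac{\beta}{2(1+\delta\theta)}\in[1,\gamma].$$

Moreover $-\kappa/[2(1+\delta\theta)]\le\Lambda'/\Lambda\le0$, and $(\ln\tanh\psi)'=(\ln\sinh\psi)'/\cosh^2\psi$. Therefore

$$-\frac\kappa2\tanh^2\psi\le\frac{\Psi''}{\Psi'}\le\frac{3\kappa}2 .$$

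To obtain $G_s''/G_s'$ we add $\beta\Psi'/2$, which lies between $\frac\kappa2\tanh\psi$ and $\frac13$. The sum lies in $[0,14/15]$.

For the bracket, the formula for $\hat B'$ in Lemma 3 gives

$$\psi\le\sinh\psi\le c\sqrt{g/\delta}\le\frac{\gamma}{\sqrt\delta}\,\hat\Phi_{\rm L}'\le d_-\hat\Phi_{\rm L}',$$

where the last step uses $\beta/\sqrt\delta\le2/\sqrt3<\ln5$. Lemma 3 and convexity then give $\hat\Phi_{\rm L}(y-d_+)\le\Psi(y)\le\hat\Phi_{\rm L}(y+d_-)$. ∎

## 6 Results

### 6.1 Accuracy

Define numbers that depend on $\gamma$ alone:

$$\ell_0=\frac{\gamma}{\gamma-1}\ln\frac{10}{\sqrt{2-\gamma}},\qquad \ell_{n+1}=\Theta(\ell_n),\qquad \varepsilon_n=\frac{\ell_n}2 .\tag{14}$$

**Theorem.** *Let $1<\gamma\le5/3$, and take any two admissible states with arbitrary transverse velocities. With exact arithmetic and exact values of $\Phi_a$, the solver with $n$ steps has the following properties.*

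1. *It detects a vacuum exactly. If there is none, the errors in $\ln p^*$, in $\phi^*$, and in $\ln\rho$ and $\ln h$ on both sides of the contact are at most $\varepsilon_n$.*
2. *The returned flux is the exact Godunov flux of the data obtained by boosting each initial state along $x$ by a rapidity of at most $3\varepsilon_n/2$.*
3. *If $2^n\ge1/\kappa$, then $\varepsilon_n\le4\exp(-\kappa2^{n-1})$. Accuracy $\varepsilon$ therefore takes $\log_2\ln(1/\varepsilon)+\log_2(1/\kappa)+O(1)$ steps, uniformly in the data.*

*Proof.* (1) The initial bracket has length at most $d_-+d_+=\ell_0$. Propositions 1 and 4 and Lemma 2 give $|\tilde y-y^*|\le\varepsilon_n$. The computed contact rapidity is $\frac12(\phi_{\rm L}+\phi_{\rm R}+f_{\rm R}-f_{\rm L})$, whose slope in $y$ is at most $\frac14$ in modulus. Behind a rarefaction, $\theta'/\theta=\kappa$. Behind a shock, Eq. (A4) gives $0\le\theta'/\theta\le9/8$ and $h'/h\le9/16$. Since $\rho=p/(\kappa\theta)$, both $\ln\rho$ and $\ln h$ have slope at most 1 in modulus.

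(2) Since $G'\le1$, we have $|G(\tilde y)|\le\varepsilon_n$. Stage 4 thus boosts each state by at most $\varepsilon_n/2$, and it makes $\tilde y$ the exact root for the boosted data. This settles every case in which the interface is outside a fan.

Inside the left fan, Proposition 5 and Lemma 2 give a point $\tilde y_s$ of the fan with $|\Psi(\tilde y_s)-D_s|\le\varepsilon_n$. Add $\Psi(\tilde y_s)-D_s$ to both initial rapidities. This leaves the contact pressure unchanged and makes $\tilde y_s$ the exact solution of Eq. (10). The right fan is symmetric.

(3) We have $\ell_0<2.86/\kappa$, and each step at least halves the length. After $n_0=\lceil\log_2(1/\kappa)\rceil$ steps, $\ell_{n_0}/8<1/e$. Each further step at least squares $\ell/8$, and $2^{n_0}<2/\kappa$. ∎

The derivative of $\ell_0$ with respect to $\gamma$ has the sign of $\beta(1+\beta)/(2\delta)-\ln(10/\sqrt\delta)$, which is negative. Hence $\ell_0<10.03$ for all $\gamma\in[4/3,5/3]$, while $\ell_0<7.13$ at $\gamma=5/3$. Recursion (14) then gives these worst-case bounds on $\varepsilon_n$.

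| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\gamma=5/3$ | 1.3 | 0.29 | $1.9\times10^{-2}$ | $8.6\times10^{-5}$ | $1.9\times10^{-9}$ | $8.3\times10^{-19}$ |
| $4/3\le\gamma\le5/3$ | 2.1 | 0.58 | $6.9\times10^{-2}$ | $1.2\times10^{-3}$ | $3.3\times10^{-7}$ | $2.7\times10^{-14}$ |

For every $n$, the flux comes from an exact entropy solution of the boosted problem. Its states are therefore physical, and its shocks satisfy the Rankine–Hugoniot conditions. In [8] the first property is enforced, while the second holds only up to the network error.

For an isolated contact, $I$ is a single point and the solver is exact. It thus needs no fallback flux for equal states.

### 6.2 Performance

We compare costs in the setting of [8], where $A=0$. Evaluating Eqs. (6)–(9) takes about 50 arithmetic operations, two square roots and two elementary functions. A rarefaction takes fewer. A refinement step therefore costs at most about 120 arithmetic operations.

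With $n=6$, the complete solver, including the fan stage, takes fewer than 1500 arithmetic operations and about 150 square roots and elementary functions. One pressure network of [8] takes $6\cdot64+64^2+64=4544$ multiply-adds, or about 9000 operations, and 128 activations. That figure excludes classification and flux assembly. These are operation counts; we have run no code and report no timings.

For $A\ne0$ the number of steps is the same, but each value of $\Phi_a$ requires a quadrature. Appendix B bounds its cost independently of the data and accounts for its error.

## 7 Future Directions

The proof uses the ideal-gas law and $\gamma\le5/3$. Stiffer or tabulated equations of state would need their own curvature bounds and envelopes.

We have not analysed rounding errors. Very close to a vacuum, $\ln p^*$ is ill-conditioned, and part 2 of the Theorem is the form one should expect to survive in floating point. Measured runtimes also remain to be obtained. In particular, the quadrature of Appendix B is designed for a simple proof, and we do not claim that it is cheaper than a network.

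Finally, the interval (12) encloses $y^*$ at whatever point $y$ it is evaluated. It can therefore certify and correct a neural prediction with a single evaluation of $G$ and $G'$.

## 8 Conclusions

For $1<\gamma\le5/3$, the relativistic wave curves are concave in the pressure and convex in its logarithm, whatever the transverse velocity. Together with explicit envelopes, this turns both root searches of the exact solver into a fixed sequence of operations. The method keeps the predictable cost that motivated the neural solver. It also needs no training, includes transverse velocities, and has a proven error bound on the whole admissible set.

## Appendix A: Curvature of the shock branch

We write $f=f_a$, $\zeta=\zeta_a$, $m=s(1+r)$ and $J=1/K$. The quantities $h$ and $\nu$ refer to the state behind the shock. A subscript $s$ denotes $d/ds$, so that a prime is $P\,d/ds$.

### A.1 Identities and bounds

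We have

$$d(pX)=\tfrac12(1-\nu)\,d(h^2),\qquad h^2=h_a^2+p_aX_am,\qquad \frac{pX}{p_aX_a}=Pr=m-s+r .$$

These give $r_s=1-\frac12(1+\nu)m_s$. Combining this with $m_s=1+r+sr_s$ yields

$$m_s=\frac{P+r}{E},\qquad r_s=\frac{1-r-\nu(1+r)}{2E}=\frac{(1+r)(\bar\nu T-\nu)}{2E}.\tag{A1}$$

Hence $m$ and $h$ increase, $\nu$ and $\bar\nu$ decrease, and $J=\frac12[(P+1)/\bar\nu+s]$ increases. Differentiating $r_s=1-\frac12(1+\nu)m_s$ once more, and inserting Eq. (A1) in $K-r_s$, gives

$$Er_{ss}=-(1+\nu)r_s-\tfrac12\nu_sm_s\ge-(1+\nu)r_s,\qquad U=K-r_s=2K+sK_s\in(0,2K].\tag{A2}$$

We will use the bounds

$$\frac15\le\nu\le\bar\nu\le\frac54\nu,\qquad \frac{\kappa}{h\nu}\le\frac2{h+2},\qquad K\le\nu .\tag{A3}$$

The first two follow from $1-2\kappa\ge\max(\frac15,\frac\kappa2)$ and $\frac{h+1}2\le\bar h\le h$. In particular,

$$\frac{\bar\nu}{\nu}\le\frac{h(h+5)}{(h+1)(h+2)}\le\frac54 .$$

For the last one, $h\theta=Pr\,h_a\theta_a$ implies $h\le Ph_a$. Since $h\nu$ increases with $h$,

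$$\frac K{\bar\nu}\le\frac2{P+1}\le\frac{1+1/P}2\le\frac{\bar h}h\le\frac\nu{\bar\nu}.$$

Next, Eqs. (8) and (A1) give

$$\frac{\theta'}\theta=\frac{\kappa m_s}{2r}=\frac{\kappa(1+\bar\nu T^2)}{(1-\bar\nu T)(1+\nu T)} .$$

Put $\chi=\min\{1,(1-\nu)E\}$. We estimate the right side using three facts:

- $(1+\bar\nu T^2)/(1+\nu T)\le9/8$, by Eq. (A3).
- $(1-\bar\nu)/(1-\bar\nu T)\le\chi$, because $1-\bar\nu T\ge\max(1-\bar\nu,1/E)$.
- $1-\bar\nu=\kappa(2-1/\bar h)\ge2\kappa h/(h+1)$.

It follows that

$$\frac{\theta'}{\theta}\le\frac9{16}\chi\,\frac{h+1}h,\qquad \frac{h'}h\le\frac9{16}\chi\,\frac{h^2-1}{h^2},\qquad -\frac{2\nu'}\nu=\frac{2\kappa}{h\nu}\frac{h'}h\le\frac9{16}\chi .\tag{A4}$$

The last step uses $4(h^2-1)\le h^2(h+2)$.

### A.2 Concavity in $p$

Put $Z=z\sqrt{1+K/\zeta}$ and $Y=2r+sU$. Then $\tanh f=Z/(1+z)$ and $M=(1+z)^2-Z^2=1+\zeta m$. Differentiation gives

$$Mf_s=(1+z)Z_s-\zeta Z=\frac V2(U+\zeta Y),\qquad Z_{ss}=-\frac V2\Big[r_{ss}+\frac{sK_s^2}{2(K+\zeta)}\Big].$$

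The first identity is Eq. (9). Differentiating it again,

$$-\frac{2Mf_{ss}}{V(1+z)}=r_{ss}+\frac{sK_s^2}{2(K+\zeta)}+\frac{\zeta m_s(U+\zeta Y)}{M(1+z)} .\tag{A5}$$

If $r_s\le0$, every term on the right is nonnegative by Eq. (A2).

Suppose instead that $r_s>0$, and put $b=1-r$ and $\vartheta=sr_s/b$. Eqs. (A1) and (A3), with $(1+r)T=b/\bar\nu$, give

$$b>\frac{2\nu}{1+\nu}\ge\frac13,\qquad 0<\vartheta\le1-\frac\nu{\bar\nu}\le\frac15 .$$

Eq. (A2) gives $s^2r_{ss}\ge-2b\vartheta$, $sU=b(1-\vartheta)$ and $s^2K_s=-b(1+\vartheta)$. Also $m_s\ge1+r$, $M\le(1+r)(1+z)$ and $U+\zeta Y\ge(1+z)U$. The right side of Eq. (A5), multiplied by $s^2/b$, is therefore at least

$$-\frac25+\frac1{2(1+3z)}+\frac{4z}{5(1+z)}=\frac{1-3z+12z^2}{10(1+z)(1+3z)}>0 .$$

Hence $f_{ss}\le0$, which is equivalent to $f''\le f'$.

### A.3 Convexity in $\ln p$

Fix $\gamma$, $h_a$ and $P$. The transverse velocity then enters only through $\zeta\in(0,\zeta_{\max}]$, where $\zeta_{\max}=\kappa(1-1/h_a)$ corresponds to $A=0$. With $Q=Y/U$, Eq. (9) becomes

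$$f'=\frac{\sqrt\zeta}2\,PU\sqrt J\;\frac{1+\zeta Q}{(1+\zeta m)\sqrt{1+\zeta J}} .$$

The ratio $C(\zeta)=f''/f'$ extends continuously to $\zeta=0$, and

$$(1+\zeta Q)^2\frac{dC}{d\zeta}=Q'-m'\Big(\frac{1+\zeta Q}{1+\zeta m}\Big)^2-\frac{J'}2\Big(\frac{1+\zeta Q}{1+\zeta J}\Big)^2 .$$

By Eq. (A2), $Q=s+2r/U\ge s+r/K=J$, and $J=s/(1-r)\ge m$. Since $m',J'>0$, the right side is nonincreasing in $\zeta$. Thus $dC/d\zeta$ can change sign only from positive to negative, and $C$ attains its minimum at an endpoint.

**The endpoint $\zeta=0$.** Here $C(0)=1+U'/U+J'/(2J)$. Put $k=K/\nu\in(0,1]$. Inserting $U=(\nu+K)/E$ and $2(E-E')=1-\nu-s\nu'$ gives

$$2(1+k)\,C(0)=(1+k)\frac{1-\nu-s\nu'}{E}+(1-k)\frac{J'}J+\frac{2\nu'}\nu .$$

Because $\bar\nu$ decreases, $J'\ge\frac12P(1/\bar\nu+1)$, so $J'/J\ge1-(1-\nu)/(2E)$. Eqs. (8) and (A3) give $k\le5/(4E)$, so $(1-\nu)/E\ge\chi/E^2\ge\frac{16}{25}\chi k^2$. With Eq. (A4),

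$$2(1+k)\,C(0)\ge1-k+\frac{(1-\nu)(1+3k)}{2E}-\frac9{16}\chi\ge\chi\Big(1-k+\frac{24}{25}k^3-\frac9{16}\Big).$$

On $[0,1]$, the minimum of $1-k+\frac{24}{25}k^3$ is $1-\frac{5}{9\sqrt2}>0.6$. Hence $C(0)>0$.

**The endpoint $A=0$.** Put $\omega=\kappa/h_a$ and $\sigma_0^2=(1-\kappa)(\kappa-\omega)$. Now $z=(\kappa-\omega)s$, and Eq. (7) gives

$$h\cosh f=h_a(1+z),\qquad rz=\frac{h\,(z-\sinh^2f)}{h_a\cosh f}.$$

Eliminating $r$ and $h$ with $Pr=h\theta/(h_a\theta_a)$ yields $P\sinh^2f=\sigma_0^2s^2+\omega s(\cosh f-1)$. In terms of $w=\sinh^2(f/2)$ and $\mu=\omega T/(1+T)$, this reads

$$w(1+w-\mu)=\frac{\sigma_0^2T^2}{1-T^2}.\tag{A6}$$

Let $a_0=1+w$, $a_1=a_0-\omega T/2$ and $a_2=1+2w-\mu$, and note that $a_1\ge a_0-\mu\ge1-\mu$. Since $T'=(1-T^2)/2$, differentiating Eq. (A6) gives $w'=wa_1/(Ta_2)$. Since also $w'=f'\sqrt{wa_0}$, we find $f'^2=F_1F_2$, where

$$F_1=\frac{\sigma_0^2+w(a_0-\mu)}{a_2^2}=\frac14-\frac{\Omega}{4a_2^2},\qquad F_2=\frac{a_1^2}{a_0(a_0-\mu)},\qquad \Omega=(1-\mu)^2-4\sigma_0^2 .$$

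Because $2\mu\le\omega$, we have $\Omega\ge(1-2\kappa)^2+\omega(3-4\kappa)\ge\omega$.

As a function of $(w,\mu)$, the first factor has

$$\partial_wF_1=\frac{\Omega}{a_2^3},\qquad \partial_\mu F_1=\frac{2\sigma_0^2+w(1-\mu)}{a_2^3}>0 .$$

Eq. (A6) gives $w'\ge Ta_2F_1$. Together with $\Omega>0$, it also gives $a_2^2\le(1-\mu)^2/(1-T^2)$. As $\mu'>0$, we obtain

$$(\ln F_1)'\ge\frac{\Omega T}{a_2^2}\ge\frac{\omega T(1-T^2)}{a_1}.$$

As a function of $(w,T)$, the second factor has $\partial_w\ln F_2=\mu T/[a_0(a_0-\mu)]\ge0$. Hence

$$(\ln F_2)'\ge-\omega T'\Big[\frac1{a_1}-\frac1{(1+T)^2(a_0-\mu)}\Big]\ge-\frac{\omega T(1-T^2)}{a_1}.$$

Adding the two estimates gives $C(\zeta_{\max})\ge0$. This completes the proof of Proposition 1. ∎

## Appendix B: The rarefaction integral

Gaussian quadrature for $\Phi_a$ was proposed in [5]. We give a rule with a uniform error bound. With $t=\ln\theta$,

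$$\sqrt\beta\,\Phi_a=\int_{-\infty}^{\ln\theta}\varsigma\,dt,\qquad \varsigma^2=\frac\theta h\,g\Big[1-\beta\frac\theta h(1-g)\Big].$$

Let $t_0=\ln H_0$ and let $N\ge2$ be an integer. In the two tails,

$$\varsigma^2\le\frac{\theta h}{H^2}\le2e^{t-t_0}\quad(t\le t_0),\qquad 0\le1-\varsigma\le\frac1h+2(1-g)\le3e^{t_0-t}\quad(t\ge t_0).$$

Replacing $\varsigma$ by 0 below $t_0-2N$ and by 1 above $t_0+N$ therefore changes the integral by less than $6e^{-N}$. Split the remaining range into $2N$ equal panels, each of half-length at most $3/4$. Apply $N$-point Gauss–Legendre quadrature on each panel.

For $|\operatorname{Im}t|\le\pi/4$ we have $\operatorname{Re}\theta>0$ and $\operatorname{Re}h^2\ge0$. Hence $|\theta/h|$, $|g|$ and $|1-g|$ are at most 1. On this strip $\varsigma^2$ has no zeros or poles, so $\varsigma$ is analytic with $|\varsigma|\le\sqrt2$. The strip contains the Bernstein ellipse of parameter $\varrho=1+\sqrt2$ of each panel.

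For a function analytic and bounded by $M_0$ in the Bernstein ellipse of $[-1,1]$, the $N$-point error is at most $64M_0/[15(1-\varrho^{-2})\varrho^{2N}]$ [17, Theorem 4.5]. The panels thus contribute at most $11N\varrho^{-2N}<6e^{-N}$. Altogether, $2N^2$ nodes give $\Phi_a$ with error at most

$$\varepsilon_\Phi=12e^{-N}/\sqrt\beta$$

for all $A$ and $\theta$.

The derivatives $G'$ and $\Psi'$ need no quadrature. The computed $D$ and the classification values are in error by at most $2\varepsilon_\Phi$, and later values of $G$ by at most $4\varepsilon_\Phi$. Apply the endpoint inequalities of Proposition 4 and Lemma 2 to the computed values. Every bracket then has $G\le4\varepsilon_\Phi$ at its lower end and $G\ge-4\varepsilon_\Phi$ at its upper end, since clipping preserves both properties. The length bound of Lemma 2 holds for every real $q$, so it is unaffected.

The final bracket thus has length at most $\ell_n$, and it contains the exact contact pressure of a problem in which $\Delta$ is changed by at most $4\varepsilon_\Phi$. The same argument applies to Eq. (10), with $D_s$ changed by at most $2\varepsilon_\Phi$.

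## References

[1] S. K. Godunov, Mat. Sb. **47**, 271 (1959).

[2] J. M. Martí and E. Müller, J. Fluid Mech. **258**, 317 (1994).

[3] J. A. Pons, J. M. Martí and E. Müller, J. Fluid Mech. **422**, 125 (2000).

[4] L. Rezzolla and O. Zanotti, J. Fluid Mech. **449**, 395 (2001).

[5] L. Rezzolla, O. Zanotti and J. A. Pons, J. Fluid Mech. **479**, 199 (2003), arXiv:gr-qc/0205034.

[6] A. Mignone and G. Bodo, Mon. Not. R. Astron. Soc. **364**, 126 (2005).

[7] A. Mignone, T. Plewa and G. Bodo, Astrophys. J. Suppl. **160**, 199 (2005).

[8] C. Musolino, *A "Neural" Riemann solver for Relativistic Hydrodynamics*, arXiv:2505.18914.

[9] Y. Zhang, C. Wichitrnithed, S. Cai, S. Dutta, K. Mandli and C. Dawson, *Learning the Exact Flux: Neural Riemann Solvers with Hard Constraints*, arXiv:2603.30007.

[10] E. F. Toro, *Riemann Solvers and Numerical Methods for Fluid Dynamics*, 3rd ed., Springer (2009).

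[11] J.-L. Guermond and B. Popov, J. Comput. Phys. **321**, 908 (2016), arXiv:1511.02756.

[12] C. Muñoz Moncayo, M. Quezada de Luna and D. I. Ketcheson, arXiv:2209.12235.

[13] J. Smoller and B. Temple, Commun. Math. Phys. **156**, 67 (1993).

[14] C. Cai, J. Qiu and K. Wu, arXiv:2305.14805.

[15] R. E. Moore, *Interval Analysis*, Prentice-Hall (1966).

[16] F. Bach, Electron. J. Stat. **4**, 384 (2010).

[17] L. N. Trefethen, SIAM Rev. **50**, 67 (2008).
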